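\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Supersonic Euler Flows through Lipschitz Nozzles]{Global Existence and the Choking Threshold for Steady Supersonic Euler Flows with Strong Vortex Sheets in Lipschitz Nozzles of Large Area Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global supersonic entropy solutions of the two-dimensional steady full Euler equations in infinitely long Lipschitz nozzles. The incoming flow is a small $BV$ perturbation of an arbitrary supersonic shear flow of bounded variation, so it may carry any number of vortex sheets and entropy waves of any strength. The slopes of the walls have small total variation, but the width of the nozzle, and with it the pressure, may change by a large factor. A solution exists when the width stays above an explicit critical value. This value is sharp: below it, a slender nozzle admits no uniformly supersonic entropy solution. We also prove that every bounded supersonic entropy solution stays close to the quasi-one-dimensional flow, uniformly in the downstream distance. This justifies the classical theory of compound nozzle flow in the presence of shocks. Since the waves are trapped between the walls and amplified by the vortex sheets, no Glimm functional is used. Instead, the loss of thrust is shown to control the shocks, and the shocks to control the concentrated part of the waves.
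\end{abstract}
\maketitle

\section{Introduction}

We are concerned with steady supersonic flows that enter an infinitely long two-dimensional nozzle carrying vortex sheets, entropy waves, and shear. The velocity $(u,v)$, pressure $p$, and density $\rho$ satisfy the steady Euler system
\begin{equation}\label{euler}
W(U)_x+H(U)_y=0,\qquad U=(u,v,p,\rho),
\end{equation}
where
\[
W=(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho uB)^\top,\qquad
H=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vB)^\top .
\]
The gas is polytropic with exponent $\gamma>1$. Its entropy, Bernoulli function, sonic speed, and flow angle are
\[
S=\log\frac{p}{\rho^\gamma},\quad B=\frac{u^2+v^2}2+\frac{\gamma p}{(\gamma-1)\rho},\quad c=\sqrt{\frac{\gamma p}{\rho}},\quad \theta=\arctan\frac vu .
\]
We write $Z=(S,B)$. A state with $p,\rho>0$ is called \emph{supersonic} if $u>c$. System \eqref{euler} is then hyperbolic, with $x$ as time.

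For the flow above one Lipschitz wall with one strong vortex sheet/entropy wave, global existence in $BV$ is due to Chen-Zhang-Zhu \cite{CZZ}, and $L^1$--stability to Chen-Kukreja \cite{CK}. Both proofs use that a wave is weakened by reflection at the sheet, while the transmitted wave leaves and does not return. In a nozzle every wave returns, and the reflection condition of Sabl\'e-Tougeron \cite{ST} for problems in a strip fails. Supersonic contact discontinuities have been constructed in nozzles of finite length, for piecewise smooth perturbations of two constant states, by Huang-Kuang-Wang-Xiang \cite{HKWX}; see also \cite{GHKWX}. In infinite nozzles, shock-free flows are known when the walls diverge; see \cite{WX,Div}. For \emph{subsonic} flow, Chen-Huang-Wang-Xiang \cite{CHWX} treat large vorticity and characteristic discontinuities in general infinite nozzles. We know of no published supersonic counterpart, even for a straight duct. The closest analogue is the periodic problem in one-dimensional gas dynamics. Glimm-Lax \cite{GL} solved it for two equations, while Temple-Young \cite{TY} and Qu-Xin \cite{QX} obtained long but finite lifespans for the full system.

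In applications, nozzle flows are computed from the quasi-one-dimensional theory \cite{CF}, which Bernstein-Heiser-Hevenor \cite{BHH} extended to several adjacent streams. It assumes that the pressure is constant on each cross-section and that shock losses are negligible. In a slender nozzle, however, each wave crosses each vortex sheet many times. It is therefore a basic question whether an exact flow exists and whether it follows this theory. We answer both parts in this paper.

Let $\Omega=\{x>0,\ g_-(x)<y<g_+(x)\}$ with $g_-(0)=0$ and $g_+(0)=1$, and let $A=g_+-g_-$ be the width. The data are as follows:
\begin{itemize}
\item[(i)] The walls are Lipschitz, and
\[
\sum_\pm\big(|g_\pm'(0+)|+\TV(g_\pm')\big)\le\eps,\qquad \TV(A)\le V,
\]
where $V$ is any fixed number.
\item[(ii)] The incoming flow $U_0(y)$ satisfies $\|U_0-U_b\|_{L^\infty}+\TV(U_0-U_b)\le\eps$. Here $U_b=(u_b(y),0,p_b,\rho_b(y))$, where $p_b>0$ is a constant, and $u_b,\rho_b\in BV(0,1)$ are \emph{arbitrary} functions with $\inf\rho_b>0$ and $\inf(u_b-c_b)>0$.
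\end{itemize}

\begin{definition}[Supersonic entropy solutions]
A measurable function $U$ on $\Omega$, with values in a compact set of supersonic states, is an entropy solution if there are bounded wall pressures $p_\pm(x)$ such that
\begin{align*}
&\iint_\Omega(W\varphi_x+H\varphi_y)+\int_0^1W(U_0)\varphi(0,y)\,dy
=\sum_\pm\pm\int_0^\infty p_\pm\,(0,-g_\pm',1,0)^\top\varphi(x,g_\pm)\,dx,\\
&\iint_\Omega\rho S(u\varphi_x+v\varphi_y)+\int_0^1\rho_0u_0S_0\,\varphi(0,y)\,dy\le0
\end{align*}
for all Lipschitz $\varphi\ge0$ with compact support in $\overline\Omega$. Solutions on $\{x<T\}$ are defined in the same way.
\end{definition}

For $BV$ solutions, the wall terms express the slip condition in the trace sense.

We now describe the quasi-one-dimensional flow. Let $\hat u(p,Z)$ and $\hat\tau(p,Z)$ be the values of $u$ and $1/(\rho u)$ for the state with $v=0$ and given $(p,Z)$. This state is supersonic exactly when $p$ is below a sonic pressure $p_s(Z)$, and
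\begin{equation}\label{tube}
\partial_p\hat u=-\hat\tau,\qquad \partial_p\hat\tau=-\frac{\hat u^2/c^2-1}{\rho^2\hat u^3}.
\end{equation}
If all the stream tubes of $U_0$ are brought isentropically to pressure $p$, their total width is
\[
\mathcal A_{U_0}(p)=\int_0^1\rho_0u_0\,\hat\tau(p,Z_0(y))\,dy .
\]
Define
\begin{equation}\label{crit}
p_*=\operatorname*{ess\,inf}_y p_s(Z_b(y)),\qquad A_*=\mathcal A_{U_b}(p_*)<1 .
\end{equation}
If $A\ge A_1>A_*$ and $\eps$ is small, the equation $\mathcal A_{U_0}(P(x))=A(x)$ determines a supersonic pressure $P(x)$. The \emph{quasi-one-dimensional flow} has pressure $P(x)$ and angle zero, and keeps the incoming value of $Z$ on each streamline. Our results, for small $\eps$, are the following.
\begin{itemize}
\item \emph{Global existence} (Theorem \ref{exist}). If $A\ge A_1>A_*$, there is an entropy solution in all of $\Omega$ with
\[
\sup_{x}\TV\,U(x,\cdot)\le C,\qquad |p-P(x)|+|\theta|\le C\eps^{2/3}.
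\]
\item \emph{Stability} (Theorem \ref{stab}). On every cross-section, \emph{every} entropy solution is within $C\eps$ of the quasi-one-dimensional flow in $L^2$, and has the same thrust up to $C\eps^2$.
\item \emph{Choking} (Theorem \ref{choke}). If $\inf A\le A_*$, there is no entropy solution with values in a prescribed compact set of supersonic states.
\end{itemize}
In particular, let $g_\pm(x)=f_\pm(\eps x)$ with $f_\pm'\in BV$ and $f_+-f_-\in BV$, and let $U_0=U_b$. These slender nozzles carry global entropy solutions that are uniformly supersonic as $\eps\to0$ \emph{if and only if} $\inf(f_+-f_-)>A_*$.

The main difficulty is already present for one sheet between two walls. If the reflection coefficient of the sheet is $\varrho\ne0$, the matrix that governs the absolute strengths over one round trip has spectral radius $|\varrho|+\sqrt{1-\varrho^2}>1$. No choice of weights then makes the total strength decrease. We allow the total variation to be of order one, and measure only the \emph{excess} of the waves over a fixed density on each streamline. Incoming rarefactions have almost no excess, by the spreading mechanism of Glimm-Lax \cite{GL}. An excess of incoming compression survives the sheet in at least one direction, and must then produce a shock. The shocks are paid for by the loss of thrust, which we estimate by a modulated version of the relative entropy of Dafermos and DiPerna \cite{Da,Di}; compare \cite{BFLN} for unsteady flow in thin domains. This bounds the excess in $\ell^3$ over the whole nozzle. The exponent three is exactly what is needed to sum the new vortex sheets created by the shocks.

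The paper is organized as follows. In \S2, we introduce Lagrangian coordinates and record the interaction estimates. In \S3, we estimate the loss of thrust and prove stability. In \S4, we describe the front tracking algorithm. In \S5, we study strips bounded by backward characteristics, and in \S6 we use them to obtain the uniform estimates. Global existence and choking are proved in \S7.

\section{Steady Euler Equations: Lagrangian Coordinates and Wave Interactions}

Until \S7 we assume that $A\ge A_1>A_*$. Unless stated otherwise, $C$ depends only on $(\gamma,U_b,A_1,V)$. We write $\sigma^\pm=\max(\pm\sigma,0)$ and $w=(p,\theta)$.

\subsection{Lagrangian coordinates}
Let $t=x$, $dz=\rho u\,dy-\rho v\,dx$ with $z(0,0)=0$, and $\tau=1/(\rho u)$. For an entropy solution, $(x,y)\mapsto(t,z)$ is a bi-Lipschitz map of $\Omega$ onto $(0,\infty)\times(0,m)$, where $m=\int_0^1\rho_0u_0\,dy$. Changing variables in Definition 1.1 gives
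\begin{equation}\label{lag}
\begin{gathered}
\tau_t-(\tan\theta)_z=0,\qquad (u+p\tau)_t-(p\tan\theta)_z=0,\\
v_t+p_z=0,\qquad B_t=0,\qquad S_t\ge0 .
\end{gathered}
\end{equation}
The boundary fluxes are obtained by setting $(p,\tan\theta)=(p_\pm,g_\pm')$. Conversely, a solution of \eqref{lag} yields an entropy solution through $dy=\tau\,dz+\tan\theta\,dt$; see Wagner \cite{Wa}. From now on, $U_0$ and $Z_0$ are functions of $z$.

By \eqref{tube}, the range of $P$ lies in a fixed interval $[P_1,P_2]\subset(0,p_*)$ when $\eps$ is small, and
\begin{equation}\label{P}
|P(0)-p_b|+\|P'\|_{L^\infty}\le C\eps,\qquad \int|P'|\,dt\le C .
\end{equation}
In the rest of this section, all states lie in a small fixed neighborhood of the compact set of supersonic states with $p\in[P_1,P_2]$, $\theta=0$, and $Z$ in the closure of the range of $Z_b$.

\subsection{Nonlinear waves}
Vortex sheets and entropy waves are the stationary jumps of \eqref{lag} across which $w$ is continuous. The $4$-characteristics and $1$-characteristics satisfy $dt/dz=\omega_4$ and $dt/dz=-\omega_1$, where
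\[
\omega_4=\frac{\cos(\theta+\vartheta)}{\rho c},\qquad \omega_1=\frac{\cos(\theta-\vartheta)}{\rho c},\qquad \sin\vartheta=\frac c{\sqrt{u^2+v^2}} .
\]
We call $|dt/dz|$ the \emph{slowness}. Given a base pressure $\bar p$, define
\[
r,\ s=\frac12\Big(\int_{\bar p}^pY(p',Z)\,dp'\pm\theta\Big),\qquad Y=\frac{\cot\vartheta}{\rho(u^2+v^2)} .
\]
Let $\Phi_4(\sigma;U)$ be the state behind a $4$-wave that has $U$ ahead of it and turns the flow by the angle $\sigma$. Define $\Phi_1(\sigma;U)$ in the same way, with turning angle $-\sigma$. The wave is a shock if its \emph{strength} $\sigma$ is positive, and a rarefaction otherwise. In the coordinates $(r,s,S,B)$, the classical description of these waves \cite{CF} reads
\begin{equation}\label{curves}
\begin{aligned}
\Phi_4(\sigma;U)&=U+\sigma\mathbf e_r+(\sigma^+)^3F_4(\sigma,U),\\
\Phi_1(\sigma;U)&=U+\sigma\mathbf e_s+(\sigma^+)^3F_1(\sigma,U).
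\end{aligned}
\end{equation}
Here $F_j$ is smooth, its $B$-component is zero, and its $S$-component is positive. Moreover, $\partial_r\omega_4<0$ and $\partial_s\omega_1<0$, and the shocks satisfy the Lax inequalities.

\subsection{Interaction estimates}
The first lemma is immediate from \eqref{curves}.

\begin{lemma}\label{cubic}
The map $\Phi_j(\sigma;\cdot)$ and its inverse have Lipschitz constant at most $1+C|\sigma|^3$, and
\begin{align*}
|\Phi_1(\beta;\Phi_4(\alpha;U))-\Phi_4(\alpha;\Phi_1(\beta;U))|&\le C\big((\alpha^+)^3|\beta|+(\beta^+)^3|\alpha|\big),\\
|\Phi_j(\alpha+\beta;U)-\Phi_j(\beta;\Phi_j(\alpha;U))|&\le C|\alpha\beta|(|\alpha|+|\beta|).
\end{align*}
\end{lemma}

\begin{lemma}\label{riem}
Let $U_l$ (below) and $U_u$ (above) have the same $w$. For $(U_l',U_u')$ near $(U_l,U_u)$, the Riemann problem is solved by a $1$-wave $\beta'$, a stationary jump, and a $4$-wave $\alpha'$.
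\begin{itemize}
\item[(a)] Let $|Z_l-Z_u|\le\kappa\ll1$, $U_l'=\Phi_4(\alpha;U_l)+O(\mathfrak g)$, and $U_u'=U_u+O(\mathfrak g)$. Then
\[
|\alpha'-\alpha|+|\beta'|\le C(\kappa|\alpha|+\mathfrak g),
\]
and the stationary jump of $Z$ changes by at most $C(\kappa|\alpha|^3+\mathfrak g)$. The symmetric statement holds for an incoming $1$-wave.
\item[(b)] Let $U_l'=U_l+\alpha\mathbf e_r+O(\mathfrak g)$ and $U_u'=U_u+\beta\mathbf e_s+O(\mathfrak g)$. Then, up to $O(\alpha^2+\beta^2+\mathfrak g)$,
\[
\alpha'=(1-\varrho)\alpha-\varrho\beta,\qquad \beta'=\varrho\alpha+(1+\varrho)\beta,\qquad \varrho=\frac{Y_l-Y_u}{Y_l+Y_u}.
\]
In particular, $|\varrho|\le1-1/C$.
\end{itemize}
\end{lemma}

\begin{proof}
We must make $w$ equal at $\Phi_1(\beta';U_l')$ and $\Phi_4(\alpha';U_u')$. The linearized equations are
\[
\alpha-\beta'=\alpha'-\beta,\qquad (\alpha+\beta')/Y_l=(\alpha'+\beta)/Y_u .
\]
The implicit function theorem gives a $C^2$ solution and proves (b). In (a), let $\mathfrak g=0$. Then $(\alpha'-\alpha,\beta')$ vanishes both for $\alpha=0$ and for $Z_l=Z_u$, so it is $O(\kappa|\alpha|)$. The general case follows by Lipschitz continuity. The bound on the jump of $Z$ follows by inserting these strengths into \eqref{curves}.
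\end{proof}

At a wall, $\theta$ is prescribed. The reflected wave therefore has the strength of the incident wave, up to the change of the wall angle.

\section{The Loss of Thrust and Stability in the Class of Entropy Solutions}

Set $\bar u=\hat u(P(t),Z_0(z))$ and $\bar\tau=\hat\tau(P(t),Z_0(z))$. Both $\tau$ and $\bar\tau$ have integral $A(t)$ over $(0,m)$. The thrust of a solution is $\int(\rho u^2+p)\,dy=\int(u+p\tau)\,dz$. Thus its deficit relative to the quasi-one-dimensional flow is
\[
D(t)=\int_0^m(\bar u+P\bar\tau-u-p\tau)\,dz=\int_0^m\mathcal H\,dz,\qquad \mathcal H=\bar u-u-(p-P)\tau .
\]
In this section, constants also depend on a given compact set $\mathcal K$ of supersonic states.

\begin{lemma}\label{coer}
If $U\in\mathcal K$, $B=B_0$, and $S\ge S_0$, then $\mathcal H$ is bounded above and below by positive multiples of $|p-P|^2+v^2+(S-S_0)$.
\end{lemma}

\begin{proof}
Let $\tilde Z=(S,B_0-v^2/2)$ and $F(p,Z)=\hat u(p,Z)+(p-P)\hat\tau(p,Z)$. Then $\mathcal H=F(P,Z_0)-F(p,\tilde Z)$. By \eqref{tube}, $\partial_pF=(p-P)\partial_p\hat\tau$. The upper bound follows from Taylor's formula.

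For the lower bound, note that at fixed pressure, passing from $\tilde Z$ to $Z_0$ decreases $\hat\tau$ and increases $\hat u$ by at least $(v^2+S-S_0)/C$. If $p\ge P$, all states $(p',\tilde Z)$ with $P\le p'\le p$ are uniformly supersonic. Hence
\[
F(p,\tilde Z)\le F(P,\tilde Z)-|p-P|^2/C,\qquad F(P,\tilde Z)\le F(P,Z_0)-(v^2+S-S_0)/C .
\]
If $p<P$, we take the two steps in the other order:
\[
F(p,\tilde Z)\le F(p,Z_0)-(v^2+S-S_0)/C,\qquad F(p,Z_0)\le F(P,Z_0)-|p-P|^2/C .\qedhere
\]
\end{proof}

\begin{theorem}\label{stab}
Assume {\rm(i)--(ii)} with $\eps$ small, and let $A\ge A_1>A_*$ on $[0,T)$, where $T\le\infty$. Every entropy solution on $\{x<T\}$ with values in $\mathcal K$ satisfies $B=B_0(z)$, $S\ge S_0(z)$, and
\[
0\le D(t)\le C\eps^2,\qquad \int_0^m\big(|p-P|^2+v^2+S-S_0\big)\,dz\le C\eps^2
\]
for almost every $t<T$. The constant $C$ is independent of $T$. In particular, in a straight duct, $U_b$ is the only entropy solution with incoming flow $U_b$.
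\end{theorem}

\begin{proof}
The first two assertions are contained in \eqref{lag}. By \eqref{lag} and \eqref{tube}, $D$ is Lipschitz and
\[
D'=-(p_+-P)g_+'+(p_--P)g_-',\qquad D(0)\le C\eps^2 .
\]
To remove the wall pressures, interpolate the slopes of the walls:
\[
\phi=(1-\lambda)g_-'+\lambda g_+',\qquad \lambda(t,z)=\frac1{\mathcal A_{U_0}'(P)}\int_0^z\partial_p\hat\tau(P,Z_0)\,dz' .
\]
Then $|\phi|\le\eps$ and $\phi_z=P'\partial_p\hat\tau(P,Z_0)$. By \eqref{P}, the total variation of $t\mapsto\phi(t,\cdot)\in L^\infty$ is at most $C\eps$.

Test $v_t+(p-P)_z=0$ with the Lipschitz functions $\lambda$ and $1-\lambda$, and multiply by $g_\pm'\in BV$. We obtain, as measures in $t$,
\[
\frac d{dt}\Big(D-\int v\phi\,dz\Big)=-P'\int(p-P)\,\partial_p\hat\tau(P,Z_0)\,dz-\int v\,\phi_t\,dz .
\]
By Lemma \ref{coer},
\[
|\tau-\bar\tau-(p-P)\partial_p\hat\tau(P,Z_0)|\le C\mathcal H .
\]
Since $\int(\tau-\bar\tau)\,dz=0$, the first term on the right is $O(|P'|D)$. Also, $v$ is weakly continuous in $t$, and $\|v(t)\|_{L^2}\le C\sqrt{D(t)}$. Thus $D^*(t)=\sup_{[0,t]}D$ satisfies
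\[
D^*(t)\le C\eps^2+C\eps\sqrt{D^*(t)}+C\int_0^t|P'|D^*\,dt' .
\]
Gronwall's inequality and \eqref{P} give $D^*\le C\eps^2$. Lemma \ref{coer} completes the proof.
\end{proof}

\section{The Wave-Front Tracking Algorithm}

We choose parameters in the following order: a large $\Lambda$, a small $\delta$, a length $d\in(0,1]$, a small $\eps\in(0,d^2]$, a horizon $T_*$, and a mesh size $h\le d\eps$. Constants $C$ are independent of all of them. We write $f\lesssim g$ when the constant may also depend on $\Lambda$. Any expression $C(\Lambda)\delta$ may be assumed small.

\subsection{Construction of the approximate solutions}
Choose finitely many points of $[0,1]$ so that $Z_b$ has variation at most $\delta/4$ on each complementary open interval. Pass to the coordinate $z$ and subdivide further. For some $d=d(U_b,\delta)$ and all small $\eps$, this divides $(0,m)$ into open \emph{layers} of lengths in $[d,2d]$, on each of which $\TV(Z_0)\le\delta/2$. The boundaries between layers are called \emph{interfaces}. All the strong sheets lie on interfaces.

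Divide each layer into cells with lengths in $[h/2,h]$. The cell boundaries $z=z_j$ inside a layer are called \emph{grid lines}. Let $U_0^h$ take the midpoint value of $U_0$ on each cell. For $t<0$, set $U^h=U_0^h$ and $P=P(0)$. Let $t_n=nh$ for $n\ge0$. We use the following variant of front tracking \cite{Br,Ri}.
\begin{enumerate}
\item \emph{Emission.} An outgoing wave of strength $\sigma\ge-h$ is a single front. A stronger rarefaction is split into fronts with strengths in $[-h,0)$, and the earliest of them has strength $-h$. Fronts of strength zero are discarded.
\item \emph{Speeds.} Every front joins exactly a state $U$ to $\Phi_j(\sigma;U)$. Its slowness lies strictly between the values of $\omega_j$ at these two states. For a shock, it is also within $h$ of the Rankine-Hugoniot value.
\item \emph{Inside a cell.} Fronts of different families cross and keep their strengths. Fronts of the same family merge, and their strengths add. The states above the point of interaction are then recomputed from the strengths, up to the top of the cell. The largest resulting change of state is the \emph{defect} of the interaction.
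\item \emph{On a grid line.} The Riemann problem is solved whenever a front arrives, and at each time $t_n$.
\item \emph{On an interface or a wall.} An arriving front is absorbed into the stationary jump. The Riemann problem is solved only at the times $t_n$. At a wall, we use the angle $\arctan g_\pm'(t_n+)$.
\end{enumerate}
We use the freedom in rule (2) to ensure that interactions are binary and occur inside cells, and that arrivals and interactions occur one at a time and never at a time $t_n$. Adjacent rarefaction fronts of one family diverge, so all strengths remain at least $-h$. No front is created inside a cell, and a front needs a time $h/C$ to cross a cell. Hence there are finitely many events in bounded time.

We \emph{charge} each defect to the top boundary of its cell. We also charge each initial jump of $w$, and each initial mismatch or change of the wall angle, to the line on which it occurs.

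At a grid line, the earliest outgoing front in the family of the arriving front is its \emph{continuation}. All other outgoing fronts are new. The \emph{increment} of an outgoing front, even a discarded one, is its strength minus that of the front it continues, if any. By rule (1) and Lemma \ref{riem}(a), the absolute increments at one event add up to at most
\begin{equation}\label{incr}
C(\kappa_j|\sigma|+\mathfrak g).
\end{equation}
Here $\sigma$ is the arriving strength, $\mathfrak g$ is the charge since the previous Riemann problem on that line, and $\kappa_j$ is the supremum in time of the jump of $Z$ at $z_j$.

Within a layer, fronts may merge but never branch. The \emph{supply} of a collection of fronts is the sum of the absolute strengths with which they and their ancestors entered the layer, and of all their absolute increments.

\subsection{The functionals}
Suppose that $U^h$ is defined up to a time $T\le T_*$. All quantities below refer to $t\le T$. For a finite measure $\mu\ge0$ on $(-\infty,T]$, a slope $K>0$, and $q\in\{3,\infty\}$, define
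\begin{equation}\label{norm}
\|\mu\|_{q,K}=\sup\Big\|\big(\mu(I_i)-K(|I_i|+h)\big)^+\Big\|_{\ell^q}.
\end{equation}
The supremum is over finite families of disjoint compact intervals $I_i$, called \emph{windows}. The $i$th entry is the \emph{excess} of $I_i$. The quantity \eqref{norm} is at most the mass of $\mu$, and it is jointly homogeneous and subadditive in $(\mu,K)$.

Windows may also share endpoints, in the following sense. Suppose that $\max I_i\le\min I_{i+1}$, that $\mu_i\ge0$ is supported in $I_i$, and that $\sum\mu_i\le\mu$. Then
\begin{equation}\label{share}
\Big\|\big(\mu_i(I_i)-K(|I_i|+h)\big)^+\Big\|_{\ell^q}\le\|\mu\|_{q,K}.
\end{equation}
Indeed, discard the indices without excess, and join each chain of touching intervals. The excess of a chain is at least the sum of the excesses of its members.

By a \emph{line} we mean one side of a line $z=\text{const}$. Let $\nu_z=\sum|\sigma|\delta_t$, summed over the fronts of both families that meet it. Set $K=\Lambda/d$ and
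\begin{gather*}
N_q=\sup_z\|\nu_z\|_{q,K},\qquad a=\eps+\sup\big(|p-P(t)|+|\theta|\big),\\
G=\eps+\max_{\text{layers}}\sum(\text{defects}).
\end{gather*}
Let $\mathfrak g_j$ be the total charge on $z_j$. The charges on a layer and its boundary add up to at most $CG$. Our inductive hypothesis is
\begin{equation}\label{hyp}
a,\ G,\ N_3,\ \sup|S-S_0^h|\le\delta,\qquad \sum_j\kappa_j\le\delta\ \text{ in each layer}.
\end{equation}
It is assumed from here to the end of \S6. Every front then has $|\sigma|\le Ca$.

When we work in a time interval of length $O(d)$, we take the base pressure $\bar p$ to be a value of $P$ in that interval. By \eqref{P}, another such choice changes $r$ and $s$ by $O(\eps)$, and $|r|+|s|\le Ca$.

A defect produces a jump across a segment $t=\text{const}$ of length at most $h$. Let $\mathfrak h(z)$ be the total size of these jumps on the line $z$. Then
\begin{equation}\label{hz}
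\mathfrak h(z)\le G,\qquad \int_{\text{layer}}\mathfrak h\,dz\le hG .
\end{equation}

\begin{lemma}\label{basic}
The following hold in each layer, together with their analogues for the other family.
\begin{itemize}
\item[(a)] The fronts present during a time interval of length $O(d)$ have supply at most $C\Lambda$. The same bound holds for the total strength at a given time, and for the total strength of the $1$-fronts crossing a curve $t=\chi(z)$ with $0\le\chi'\le C$.
\item[(b)] Each defect is at most $C$ times the corresponding bound in Lemma {\rm\ref{cubic}}.
\item[(c)] Let $\Sigma$ be the sum of the strengths of the $4$-fronts in a window $I$ on a line. If $|I|=O(d)$, then $\Sigma$ differs from the change of $r$ over $I$ by at most $C(\Lambda a^2+G)$. For every $I$,
\begin{equation}\label{signed}
|\Sigma|\le C(a+G)(1+|I|/d).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
A front and its continuations stay in a layer for a time $O(d)$, and $\nu_z(I)\le C\Lambda$ when $|I|=O(d)$. Summing \eqref{incr} over the grid lines gives the first assertion of (a). The other two follow because the fronts being counted have disjoint sets of ancestors. For (b), the Lipschitz constants in Lemma \ref{cubic} have product at most $\exp(C\Lambda a^2)\le2$. Part (c) follows from \eqref{curves} and \eqref{hz}, after a long window is cut into pieces of length at most $d$.
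\end{proof}

\subsection{Consistency and dissipation}

\begin{lemma}\label{compact}
Let $h\to0$, and suppose that \eqref{hyp} holds up to times $T_h\to T\le T_*$. Extend $U^h$ constantly after $T_h$. Then a subsequence converges in $L^1(0,m)$, uniformly in $t$, to an entropy solution on $[0,T)$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on all parameters except $h$. By Lemma \ref{basic}(a) and \eqref{hz},
\[
\TV\,U^h(t,\cdot)=O(1),\qquad \|U^h(t)-U^h(t')\|_{L^1}=O(|t-t'|+h).
\]
Helly's theorem gives a convergent subsequence.

The errors in \eqref{lag} are measures of three kinds. A front contributes $O(h|\sigma|)$ per unit time. The defects contribute $O(h)$, by \eqref{hz}. Finally, the fluxes depend only on $w$. A stationary line therefore contributes only through its jump of $w$, and a wall only through the mismatch of $\tan\theta$. Each arrival or charge remains unresolved for a time at most $h$. The total charge and the masses of the measures $\nu_z$ are $O(1)$, so these errors are $O(h)$ as well.

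Apart from the defects, $S$ increases with $t$. We may therefore pass to the limit, with $p_\pm$ the weak limits of the wall pressures.
\end{proof}

\begin{lemma}\label{energy}
For all sufficiently small $h$, hypothesis \eqref{hyp} implies
\[
\sup_{t\le T}\int_0^m\big(|p-P|^2+\theta^2\big)\,dz+\int_0^m\sum_{\text{fronts meeting }z}(\sigma^+)^3\,dz\le C\eps^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{curves} and \eqref{hz}, the second term is at most
\[
C\int(S(T,z)-S_0^h(z))\,dz+O(h/d).
\]
Suppose that the claim failed along a sequence $h\to0$, with a constant $C$ sufficiently large compared with that of Theorem \ref{stab}. The limit given by Lemma \ref{compact} would then violate that theorem. If $T_h\to0$, it would instead violate the bounds on $U_0$.
\end{proof}

\section{Estimates along Backward Characteristics}

Fix a layer $(\zeta,\zeta')$. For the $4$-fronts, $\zeta$ is its \emph{entrance} and $\zeta'$ its \emph{exit}. All statements below have symmetric versions for the $1$-fronts.

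Start at a time $t\le T$ on a line $z^\sharp\in(\zeta,\zeta']$, on a specified side of any $4$-front through that point. Solve $\chi'=\omega_4(U^h)$ toward decreasing $z$. The curve $t=\chi(z)$ crosses the $1$-fronts and the defect jumps transversally. By rule (2), it does not run into a $4$-shock. If it runs into a rarefaction front, we let it follow that front on the side from which it came. At a grid line, it remains on the same side of each continued front. At a point where a front was discarded, it passes on the earlier side.

We call this curve a \emph{backward characteristic}. It satisfies $|\chi'-\omega_4(U^h)|\le Ch$. Each $4$-front below $z^\sharp$ lies on one side of it, together with all its ancestors. Two such curves do not cross.

A \emph{strip} is the region between two backward characteristics $\chi_1\le\chi_2$ issuing from the same line. Write $I(z)=[\chi_1(z),\chi_2(z)]$ and $L(z)=|I(z)|$. Let $\Sigma(z)$ be the sum of the strengths of the $4$-fronts of the strip at $z$. Let $\nu(z)$ be the total absolute strength of these fronts and of the $1$-fronts meeting $I(z)$. Define
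\[
e=\sum|\text{increments of $4$-fronts in the strip}|+\frac\delta d\int_\zeta^{z^\sharp}\nu(z)\,dz .
\]
This quantity is additive over adjacent strips, and $|\Sigma(z)-\Sigma(z')|\le e$.

\begin{lemma}\label{strip}
For each strip there is $k\in[1/C,C]$ such that, for all $z,z',z''\in[\zeta,z^\sharp]$,
\[
|L(z)-L(z')+k\Sigma(z'')(z-z')|\le C(\min L+de+h).
\]
\end{lemma}

\begin{proof}
If $\min L\ge d$, this follows from $|L'|\le C$ and \eqref{signed}. Otherwise the strip lies in a time interval of length $O(d)$. All its states are then within $C\delta$ of a constant state $\bar U$. Let $k=-\partial_r\omega_4(\bar U)$ and $l=\partial_s\omega_4(\bar U)$. Let $\Sigma_1(z)$ be the sum of the strengths of the $1$-fronts meeting $I(z)$. By \eqref{curves},
\[
U^h(\chi_2,z)-U^h(\chi_1,z)=\Sigma\mathbf e_r+\Sigma_1\mathbf e_s+O(\delta\nu+\mathfrak h).
\]
Hence
\[
L'=-k\Sigma+l\Sigma_1+O(\delta\nu+\mathfrak h+h).
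\]

The term $\Sigma_1$ is not small, but it is almost a derivative. Set $Q(z)=\int_{I(z)}s\,dt$, so that $|Q|\le C\delta L$. Inside a cell,
\[
Q'=s(\chi_2)\chi_2'-s(\chi_1)\chi_1'-\sum_{\text{fronts}}[s]\frac{dt}{dz}
=(\omega_1+\omega_4)(\bar U)\,\Sigma_1+O(\delta\nu+\mathfrak h+h).
\]
At $z_j$, the jump of $Q$ is at most $C(\kappa_j+\mathfrak g_j)L$. Integrating the derivative of $L-lQ/(\omega_1+\omega_4)(\bar U)$ and using \eqref{hz}, we obtain
\[
|L(z)-L(z')+k\Sigma(z'')(z-z')|\le C(\delta\max L+de+h).
\]
Finally,
\[
\delta(z^\sharp-\zeta)|\Sigma(z'')|\le\delta\int\nu\,dz+2\delta de\le Cde .
\]
The previous inequality, applied at the extrema of $L$, thus gives $\delta\max L\le C(\min L+de+h)$.
\end{proof}

Consider a family of nonoverlapping strips issuing from one line. We write $O_q(R)$ for a nonnegative quantity, depending on the strip, whose $\ell^q$ norm over the family is $\lesssim R$. Set
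\[
E_q=\delta N_q+G .
\]

\begin{lemma}\label{error}
For every fixed $z\in[\zeta,z^\sharp]$, we have $e\le(L(z)+h)/d+O_q(E_q)$.
\end{lemma}

\begin{proof}
By \eqref{share},
\[
\nu(z')\le K(L(z')+h)+O_q(N_q)\qquad\text{for almost every }z' .
\]
The same bound holds for $|\Sigma(z')|$ at every $z'$. By \eqref{incr} and \eqref{share}, the increments of a strip at $z_j$ add up to at most
\[
C\kappa_jK(L(z_j)+h)+O_q(\kappa_jN_q+\mathfrak g_j).
\]
Summing over $j$ and integrating in $z'$, we obtain from Minkowski's inequality
\[
e\le C\delta K(\max L+h)+O_q(E_q).
\]
Lemma \ref{strip} gives
\[
\max L\le C\big(L(z)+h+d|\Sigma(z)|+de\big)\le C\Lambda(L(z)+h)+Cde+d\,O_q(N_q).
\]
Since $\delta\Lambda^2$ is small, the conclusion follows.
\end{proof}

\begin{lemma}\label{point}
The oscillation of $r$ along a backward characteristic is $\lesssim\delta a+G$.
\end{lemma}

\begin{proof}
The $1$-fronts crossing the curve change $r$ by at most $C\Lambda a^2$ in total, by Lemma \ref{basic}(a). The defect jumps change it by at most $CG$. Since $|\partial_Zr|\le Ca$ at fixed $w$, the stationary jump at $z_j$ changes $r$ by at most $C(a\kappa_j+\mathfrak g_j)$. If the curve passes through an event on $z_j$, the increments add at most the same amount, by \eqref{incr}. Summing over $j$ completes the proof.
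\end{proof}

\section{The Uniform Estimates}

\subsection{Incoming rarefactions and the amplitude}
At an interface, let $\alpha_n$ be the sum of the strengths of the $4$-fronts arriving during $(t_n-h,t_n]$. Let $\beta_n$ be the corresponding sum for the $1$-fronts. Let $\alpha_n'$ and $\beta_n'$ be the waves emitted at $t_n$. We identify a sequence $f_n$, $t_n\le T$, with the measure $\sum|f_n|\delta_{t_n}$. Lemma \ref{riem}(b) gives
\begin{equation}\label{scatter}
\begin{aligned}
\alpha_n'&=(1-\varrho_n)\alpha_n-\varrho_n\beta_n+O(\eta_n),\\
\beta_n'&=\varrho_n\alpha_n+(1+\varrho_n)\beta_n+O(\eta_n).
\end{aligned}
\end{equation}
Here $\varrho_n$ is computed from $P(t_n)$ and the two adjacent values of $Z_0^h$. The error $\eta_n$ is the charge during $(t_n-h,t_n]$, plus $\delta$ times the total absolute strength arriving in that interval. By \eqref{share} and the smallness of $\delta\Lambda$,
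\begin{equation}\label{eta}
\|\eta\|_{q,1/d}\lesssim E_q .
\end{equation}
At the lower wall, $\alpha_n'=\beta_n+O(\eta_n)$. At the upper wall, $\beta_n'=\alpha_n+O(\eta_n)$.

\begin{lemma}\label{decay}
At every interface and wall, $\|\alpha^-\|_{q,C/d}+\|\beta^-\|_{q,C/d}\lesssim E_q$.
\end{lemma}

\begin{proof}
Draw backward characteristics from the exit of a layer at the times $t_n$. The $n$th strip has $L(\zeta')=h$ and $\Sigma(\zeta')=\alpha_n$. Since $L(\zeta)\ge0$, Lemma \ref{strip} gives $\alpha_n^-\le C(h/d+e_n)$. Sum this over $t_n\in I$, and apply Lemma \ref{error} to the union of these strips, which has $L(\zeta')\le|I|+h$. Disjoint windows give nonoverlapping unions.
\end{proof}

Set $\eps_1=(\eps^2/d)^{1/3}$.

\begin{lemma}\label{sup}
If $\Lambda$ is large, then $\|\nu_z\|_{\infty,C/d}\lesssim a+G$ on every line, and $a\lesssim G+\eps_1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We have $|\alpha_n|=\alpha_n+2\alpha_n^-$. By \eqref{signed} and Lemma \ref{decay}, $\|\alpha\|_{\infty,C/d}\lesssim a+E_\infty$. The same holds for $\beta$, and then for $\alpha'$ and $\beta'$ by \eqref{scatter}--\eqref{eta}.

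Given a window $I$ on a line $z$, consider the strip issuing from $I$. By \eqref{signed} and Lemmas \ref{strip}--\ref{error},
\[
L(\zeta)\le C(|I|+h)+d\,O_\infty(a+E_\infty).
\]
The bound on $\alpha'$ and Lemma \ref{error} show that the supply of this strip is at most $C(|I|+h)/d+O_\infty(a+E_\infty)$. Adding the two families gives $\|\nu_z\|_{\infty,C/d}\lesssim a+E_\infty$. The slope constant $C$ does not depend on $\Lambda$, so we may require $\Lambda\ge C$. Then $N_\infty\lesssim a+\delta N_\infty+G$. This proves the first assertion, and shows that $E_\infty\lesssim R_0:=\delta a+G$.

\emph{Step 2.} Let $z\ge\zeta+d/2$ and $0<t'-t\le d$. Apply Lemmas \ref{strip}--\ref{error} to the strip issuing from $[t,t']$ on the line $z$, and use $L(\zeta)\ge0$. With Lemma \ref{basic}(c) and $h/d\le G$, we obtain
\begin{equation}\label{oneside}
r(t',z)-r(t,z)\ge-C(t'-t)/d-C(\Lambda)R_0 .
\end{equation}
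Let $R=|r(t^*,\zeta'-)|$, and suppose that $R$ exceeds a large multiple of $R_0$. By Lemma \ref{point}, $|r|\ge R/2$ along the backward characteristic $\chi$ from this point.

For $z\in[\zeta+d/2,\zeta+3d/4]$, inequality \eqref{oneside} gives $|r|\ge R/4$ on a time interval of length $dR/C$ adjacent to $\chi(z)$. This interval follows $\chi(z)$ if $r>0$, and precedes it otherwise. It lies in $[t^*-Cd,t^*]$, because $\chi(z)\le t^*-d/C$ and $R\le C\delta$. On it, $|p-P|+|\theta|\ge R/C$. Lemma \ref{energy} now yields $d^2R^3\le Cd\eps^2$.

Hence $|r|\lesssim R_0+\eps_1$ at every exit of the $4$-family. Likewise, $|s|\lesssim R_0+\eps_1$ at every exit of the $1$-family.

\emph{Step 3.} Just after a time $t_n$, the value of $w$ is continuous across each interface, and $|\theta|\le\eps$ on the walls. Step 2 therefore gives $|p-P|+|\theta|\lesssim R_0+\eps_1$ on these lines at that moment. Until $t_{n+1}$, the value of $r$ at the entrance of the $4$-family changes only through cubic terms and defects, hence by $\lesssim R_0$. The same is true of $s$ for the $1$-family. Lemma \ref{point} carries these bounds into the layers. Thus $a\lesssim\delta a+G+\eps_1$.
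\end{proof}

\subsection{Compression forces dissipation}
Set
\[
X=E_3+\eps_1+(a+G)^{2/3}.
\]
We say that a measure or sequence $\mu$ is \emph{controlled on} a set $J\subset\mathbb R$ if $\|\mu\mathbf 1_J\|_{3,C/d}\lesssim X$, with $C$ independent of $\Lambda$.

Partition $[0,T]$ on a line $z^\sharp$ into intervals of length at most $h$; a last such interval may be omitted. The strips issuing from these intervals are called \emph{elementary}. They have $L\le(C_0-1)d$ for a fixed constant $C_0$. Let $J^*$ denote the $C_0d$-neighborhood of $J$.

\begin{lemma}\label{cover}
Let $z\le z^\sharp$, and let $\mu\le\nu_z$ be carried by the $4$-fronts. Consider the strips that are unions of elementary strips and satisfy $I(z)\subset J^*$. Suppose that, for every nonoverlapping family of them,
\[
\mu(\text{strip})\le C(L(z)+h)/d+O_3(X),
\]
and that the elementary ones satisfy
\[
\mu(\text{strip})\le Ch/d+O_3(X).
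\]
Then $\mu$ is controlled on $J$.
\end{lemma}

\begin{proof}
Take disjoint windows and a slope $C'/d$ with $C'$ large. By Lemma \ref{sup}, every excess is $\lesssim a+G$, and windows longer than $d$ have none. The shorter windows meeting $[T-Cd,T]$ carry a total mass at most $C\Lambda$. Their excesses thus have $\ell^3$ norm $\lesssim(a+G)^{2/3}$.

The fronts in any other window $I$ meeting $J$ belong to elementary strips with $I(z)\subset J^*$. Those strips with $I(z)\subset I$ form a single strip with $L(z)\le|I|$. The strips formed in this way from different windows do not overlap, so the first hypothesis applies to them.

At most two further elementary strips meet $I$. Such a strip may be shared by several windows. However, the excesses of its parts over $Ch/d$ add up to at most the excess of the whole. The second hypothesis therefore bounds these contributions.
\end{proof}

\begin{lemma}\label{compress}
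If $(\alpha')^-$ is controlled on $J^*$, then $\alpha'$ is controlled on $J$. The same holds for $\beta'$.
\end{lemma}

\begin{proof}
Consider the layer into which $\alpha'$ is emitted. By Lemma \ref{energy}, there is a line $z^\sharp\in(\zeta+d/2,\zeta+d)$, inside a cell and free of interactions, on which
\[
\sum(\sigma^+)^3\le C\eps_1^3 .
\]
Choose the partition of this line so that each interval contains at most one $4$-front.

Take a nonoverlapping family of strips with $I(\zeta)\subset J^*$. Since $L(z^\sharp)\ge0$, Lemmas \ref{strip}--\ref{error} give
\[
\Sigma(\zeta)\le C(L(\zeta)+h)/d+O_3(X).
\]
By the hypothesis and \eqref{share}, the rarefactions entering a strip obey the same bound. Hence so does the total absolute strength entering it.

For an elementary strip, $L(z^\sharp)\le h$ and $\Sigma(z^\sharp)^+=O_3(\eps_1)$. The same two lemmas give
\[
L(\zeta)\le C\big(h+d\,\Sigma(z^\sharp)^++de\big)\le Ch+d\,O_3(X).
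\]
Both hypotheses of Lemma \ref{cover} therefore hold at $z=\zeta$.
\end{proof}

\begin{lemma}\label{sheet}
At every interface and wall, the sequences $\alpha,\beta,\alpha',\beta'$ are controlled on $\mathbb R$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay} and \eqref{eta}, the sequences $\alpha^-$, $\beta^-$, and $\eta$ are controlled on $\mathbb R$. At the lower wall, $(\alpha')^-\le\beta^-+C\eta$. Lemma \ref{compress} controls $\alpha'$, and hence $\beta$. The upper wall is symmetric.

At an interface, the sign of $\varrho_n$ may change as the pressure varies along the nozzle. Let $J=\{t_n:\varrho_n\ge0\}$. By \eqref{P}, $\varrho_n\ge-C\delta$ on $J^{**}$. Since $\delta|\alpha_n|\le\eta_n$, the second equation of \eqref{scatter} gives, on $J^{**}$,
\[
(\beta')^-\le C(\alpha^-+\beta^-+\eta),\qquad \beta^+\le C(|\beta'|+\alpha^-+\eta).
\]
By Lemma \ref{compress}, $\beta'$ is controlled on $J^*$, and then so is $\beta$. The first equation of \eqref{scatter} gives
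\[
(\alpha')^-\le C(\alpha^-+|\beta|+\eta),\qquad |\alpha|\le C(|\alpha'|+|\beta|+\eta),
\]
where we used $1-\varrho_n\ge1/C$. A second application of Lemma \ref{compress} controls $\alpha'$ on $J$, and then $\alpha$. On the set where $\varrho_n<0$, we exchange the roles of the two families.
\end{proof}

\subsection{The interior of the layers and the defects}

\begin{lemma}\label{inner}
If $\Lambda$ is large and $h$ is small, then $N_3\lesssim X$ and $G\lesssim\eps+X^3+a^2$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Use the elementary strips issuing from the exit at the times $t_n$. Take a nonoverlapping family of unions of them, and fix $z\in[\zeta,\zeta']$. By Lemma \ref{sheet},
\[
\Sigma(\zeta')\le C(L(\zeta')+h)/d+O_3(X).
\]
If $\Sigma(\zeta')>0$, Lemma \ref{strip} gives $L(\zeta')\le C(L(z)+h+de)$. In either case, Lemma \ref{error} yields
\[
\Sigma(\zeta')^+\le C(L(z)+h)/d+O_3(X).
\]
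Applying Lemma \ref{strip} again, we find
\[
L(\zeta)\le C\big(L(z)+h+de+d\,\Sigma(\zeta')^+\big)\le C(L(z)+h)+d\,O_3(X).
\]
Since $\alpha'$ is controlled, the supply $\mathfrak m$ of the $4$-fronts of a strip satisfies
\begin{equation}\label{supply}
\mathfrak m\le C(L(z)+h)/d+O_3(X).
\end{equation}
Taking $z=\zeta'$, we obtain $\mathfrak m_n\le Ch/d+O_3(X)$ for the elementary strips.

The supply bounds the total strength of the $4$-fronts of a strip on every line. Lemma \ref{cover}, applied to both families, therefore gives $\|\nu_z\|_{3,C/d}\lesssim X$. We require $\Lambda\ge C$, and conclude that $N_3\lesssim X$. This is the last requirement on $\Lambda$.

\emph{Step 2.} By Lemma \ref{basic}(b) and symmetry, it remains to sum two kinds of terms: $(\alpha^+)^3|\beta|$ over the crossings of a $4$-front $\alpha$ with a $1$-front $\beta$, and $|\alpha\beta|(|\alpha|+|\beta|)$ over the mergers of $4$-fronts.

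Consider the $4$-fronts in a region bounded by backward characteristics. Suppose that their supply is $\mathfrak m$ and that their strengths are at most $b$ in absolute value. We claim that these terms add up to $\lesssim b^2\mathfrak m$.

For the crossings, bound $(\alpha^+)^3$ by $b^2$ times the supply of $\alpha$. Each entering strength or increment is carried along a single path. By Lemma \ref{basic}(a), this path is crossed by $1$-fronts of total strength at most $C\Lambda$. The sum is thus at most $C\Lambda b^2\mathfrak m$.

For the mergers, let
\[
\psi(\sigma)=3b^2|\sigma|-|\sigma|^3\ge0,
\]
and follow the sum of $\psi(\sigma)$ over the fronts as $z$ increases. Entering fronts and increments raise it by at most $3b^2\mathfrak m$ in total. A merger of fronts with the same sign lowers it by $3|\alpha\beta|(|\alpha|+|\beta|)$. If the signs differ and $|\alpha|\ge|\beta|$, it is lowered by at least
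\[
6b^2|\beta|-3\alpha^2|\beta|\ge\tfrac32|\alpha\beta|(|\alpha|+|\beta|).
\]
This proves the claim.

In the $n$th elementary strip, we may take $b=\mathfrak m_n$. In the region after the last strip, we have $b\le Ca$ and $\mathfrak m\le C\Lambda$. Therefore
\[
G\lesssim\eps+\sum_n\mathfrak m_n^3+a^2\lesssim\eps+X^3+h^2T_*/d^3+a^2 .
\]
For small $h$, the term $h^2T_*/d^3$ is at most $\eps$.
\end{proof}

\begin{lemma}\label{close}
For small $h$, hypothesis \eqref{hyp} implies
\[
a\lesssim\eps_1,\qquad N_3\lesssim\eps^{1/3},\qquad G+\sup|S-S_0^h|\lesssim\eps .
\]
Moreover, in each layer, the variations in time of the jumps of $Z$ at the grid lines add up to $\lesssim\eps$. In particular, $\sum\kappa_j\le\delta/2+C(\Lambda)\eps$.
\end{lemma}

\begin{proof}
Since $N_3\lesssim X$, the term $\delta N_3$ in $X$ can be absorbed. Thus $X\lesssim\eps_1+(a+G)^{2/3}$. By Lemma \ref{sup},
\[
X^3+a^2\lesssim\eps_1^2+G^2 .
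\]
We have $\eps_1^2\le\eps$, because $\eps\le d^2$. Lemma \ref{inner} now gives $G\lesssim\eps+G^2$. Since $G\le\delta$, it follows that $G\lesssim\eps$. The bounds on $a$ and $N_3$ follow.

Every front has either $|\sigma|\le2Kh$ or $|\sigma|\le2(|\sigma|-Kh)$. By \eqref{share}, on every line,
\[
\sum|\sigma|^3\lesssim N_3^3+K^2h^2(KT_*+1)\lesssim\eps
\]
for small $h$. The bound on $S-S_0^h$ follows from \eqref{curves} and \eqref{hz}. By Lemma \ref{riem}(a), the jump of $Z$ at $z_j$ has variation $\lesssim\kappa_j\eps+\mathfrak g_j$ in time. Summing over $j$ completes the proof.
\end{proof}

\section{Global Existence and the Choking Threshold}

We can now remove the inductive hypothesis and pass to the limit.

\begin{theorem}\label{exist}
Let $U_b$ be as in {\rm(ii)}, let $V>0$, and let $A_1>A_*$. There are $\eps_0>0$ and $C$, depending only on $(\gamma,U_b,A_1,V)$, with the following property. If {\rm(i)--(ii)} hold with $\eps\le\eps_0$, and if $A\ge A_1$, then there is an entropy solution $U\in BV_{\rm loc}(\overline\Omega)$ in the whole nozzle. For every $x\ge0$,
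\[
\TV\,U(x,\cdot)\le C,\qquad \|p(x,\cdot)-P(x)\|_{L^\infty}+\|\theta(x,\cdot)\|_{L^\infty}\le C\eps^{2/3}.
\]
As functions of the stream function $z$,
\[
B(x,\cdot)=B_0,\qquad 0\le S(x,\cdot)-S_0\le C\eps,\qquad \TV\big(S(x,\cdot)-S_0\big)\le C\eps .
\]
\end{theorem}

\begin{proof}
Fix $\Lambda$, $\delta$, and $d$ as in \S4--\S6, and take $\eps$ small. Given $T_*$, let $h$ be small. Hypothesis \eqref{hyp} holds for $T<0$. Let $T'$ be the supremum of the times $T\le T_*$ up to which $U^h$ is defined and satisfies \eqref{hyp}. Suppose that $T'<T_*$.

Finitely many events precede $T'$, and Lemma \ref{close} holds for all $T<T'$. At time $T'$, there is at most one arrival or interaction, unless $T'=t_n$ and the Riemann problems of rules (4)--(5) are solved. All these problems involve jumps of $w$ of size $O(a)$. They increase $a$, $G$, $\sup|S-S_0^h|$, and $\sum\kappa_j$ by at most $C(a+G)$.

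During a sufficiently short further time, any given line meets only fronts issuing from a single point. Their total strength is $O(a)$, so $N_3$ increases by at most $Ca$. For small $\eps$, hypothesis \eqref{hyp} thus persists beyond $T'$. This is a contradiction, and so $T'=T_*$.

Now let $T_*\to\infty$ and $h\to0$. Lemma \ref{compact} and a diagonal argument give a global entropy solution. It is Lipschitz in $t$ with values in $L^1(0,m)$. The number of layers is fixed, so the bound on the total variation follows from Lemma \ref{basic}(a).

The remaining bounds follow from Lemma \ref{close}. For the last one, note that $S-S_0^h$ jumps only at grid lines, interfaces, and shocks. The grid lines and interfaces contribute $O(\eps)$, and the shocks present at a given time contribute $O(a^2)=O(\eps)$. Returning to the coordinates $(x,y)$ does not change the total variation on a cross-section.
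\end{proof}

\begin{remark}
Each streamline of this solution is a Lipschitz graph over $x\ge0$. By Theorem \ref{stab}, it lies within $C\eps$ of the curve $y=g_-(x)+\int_0^z\bar\tau\,dz'$. The states on its two sides are within $C\eps^{2/3}$ of those of the quasi-one-dimensional flow. Thus every strong vortex sheet or entropy wave persists along the whole nozzle, with the position and strength predicted by that flow.
\end{remark}

The critical width in Theorem \ref{exist} cannot be lowered.

\begin{theorem}\label{choke}
Let $U_b$ be as in {\rm(ii)}, let $V>0$, and let $\mathcal K$ be a compact set of supersonic states. There is $\eps_0>0$ such that, if {\rm(i)--(ii)} hold with $\eps\le\eps_0$ and $\inf A\le A_*$, then no entropy solution in $\Omega$ takes its values in $\mathcal K$.
\end{theorem}

\begin{proof}
Let $u-c\ge3\eta>0$ on $\mathcal K$. By \eqref{crit}, there is $p_1\in(p_b,p_*)$ such that the state with $p=p_1$, $v=0$, and $Z=Z_b(y)$ has $u-c<\eta$ for all $y$ in a set of positive measure. Put $A_1=\mathcal A_{U_b}(p_1)\in(A_*,1)$. Let $T$ be the first point at which $A(T)=A_1$. Then $P(T)=p_1+O(\eps)$.

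For small $\eps$ and for $t$ close to $T$, the quasi-one-dimensional flow has $u-c<2\eta$ on a set of $z$ whose measure is bounded below independently of $\eps$. On this set, any solution with values in $\mathcal K$ stays a fixed distance from that flow. For small $\eps$, this contradicts Theorem \ref{stab} on $[0,T)$.
\end{proof}

\begin{remark}
For perturbed data, we do not prove uniqueness or Lipschitz dependence in $L^1$. Theorem \ref{stab} shows only that any two entropy solutions stay within $C\eps$ of each other in $L^2(0,m)$. We also do not claim that $\TV(p,\theta)$ is small, or that the waves decay downstream. The nondecaying periodic sound waves of Temple-Young \cite{TY2} suggest that decay can fail. Finally, Theorem \ref{choke} does not exclude flows with sonic or subsonic regions.
\end{remark}

\end{document}
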